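\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cech}{\check{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Upper bound theorem for the first Betti number of \v{C}ech complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $r\geq2$ and large $n$ the maximum first Betti number
of a union of $n$ congruent balls in $\R^{2r-1}$ is exactly $t_r(n)-r+1$,
where $t_r(n)$ is the Tur\'an number, and that in $\R^{2r}$ it is
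$t_r(n)+\Theta(n)$. The argument is based on the stability method.
\end{abstract}

\maketitle

\section{Introduction}

How many holes can a union of $n$ congruent balls have? This is the
upper bound problem for the Betti numbers of \v{C}ech complexes, which
are among the basic objects of computational topology~\cite{EH}. In
this paper we solve it for the first Betti number in all odd dimensions,
provided that $n$ is large.

The \emph{\v{C}ech complex} $\Cech(X)$ of a finite set $X\subset\R^d$
consists of the subsets of $X$ that fit into a closed ball of radius
$1$. By the nerve theorem it is homotopy equivalent to the union of the
closed unit balls centered at the points of $X$. We write $\beta_p(X)$
for its Betti numbers over an arbitrary fixed field. Edelsbrunner and
Pach~\cite{EP} proved that for $p<d$ the maximum of $\beta_p(X)$ over
$n$-point sets has order of magnitude $n^{\min\{p+1,\lceil d/2\rceil\}}$.
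In particular $\beta_1$ can be quadratic in $n$ as soon as $d\geq3$,
whereas for Vietoris--Rips complexes it is at most linear in every
fixed dimension~\cite{Goff}. Their work leaves open the value of the
maximum, and even its leading coefficient.

Let $M_d(n)$ be the maximum of $\beta_1(X)$ over all $n$-point sets
$X\subset\R^d$. Let $t_r(n)$ be the number of edges of the Tur\'an graph
$T_r(n)$, the complete $r$-partite graph on $n$ vertices whose parts
differ in size by at most one.

\begin{thm}[Main theorem]\label{thm:main}
For every $r\geq2$ there are constants $n_0$ and $C$ such that for all
$n\geq n_0$ we have
\[
M_{2r-1}(n)=t_r(n)-r+1
\]
and
\[
t_r(n)+\left\lceil\tfrac nr\right\rceil-r-1\leq M_{2r}(n)\leq t_r(n)+Cn .
\]
\end{thm}

In $\R^3$ the first Betti number is the number of independent tunnels
through the union of the balls. We single out this case, together with
the asymptotic form of the theorem.

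\begin{cor}\label{cor:main}
For large $n$ a union of $n$ congruent balls in $\R^3$ has at most
$\lfloor n^2/4\rfloor-1$ independent tunnels, and this bound is attained.
For every $d\geq3$,
\[
\lim_{n\to\infty}M_d(n)\Big/\binom n2=1-\frac1{\lceil d/2\rceil}.
\]
\end{cor}

As far as we know, no upper bound asymptotically better than the trivial
$\binom{n-1}2$ was available in any dimension $d\geq3$. The examples of
Edelsbrunner and Pach~\cite{EP} have about $t_{\lceil d/2\rceil}(n)$
tunnels, and exactly $n^2/4-1$ when $d=3$ and $n$ is even.
Theorem~\ref{thm:main} shows that their construction is exactly optimal
in odd dimensions. In even dimensions we determine the order of the
second term but not its coefficient. We prove nothing about higher Betti
numbers (see Section~\ref{sec:conj}).

Our strategy is the one by which Adamaszek and Hladk\'y~\cite{AH} proved
the upper bound theorem for flag triangulations of odd-dimensional
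manifolds. A geometric obstruction restricts what can happen in the
common neighborhood of a complete multipartite subgraph, and stability
turns this local restriction into an exact global bound. In~\cite{AH} the
obstruction is the van Kampen--Flores theorem and the extremal graph is a
join of cycles. Here the obstruction is metric and the extremal graph is
a join of paths. In distance geometry Tur\'an-type arguments go back to
Erd\H{o}s~\cite{ErdDist}, and Swanepoel~\cite{Swa} used stability for
unit distances and diameters. One of our steps, passing to almost
collinear classes and showing that they are almost orthogonal, is
borrowed from the work of Pach and Swanepoel~\cite{PS} on double-normal
pairs; see also~\cite{Kup}.

\section{Preliminaries}

Throughout the paper $d\geq3$ is fixed and $r=\lceil d/2\rceil$. We write
$e(G)$ for the number of edges of a graph $G$ and $G[Z]$ for the subgraph
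induced by $Z$. Two sets of vertices are \emph{completely joined} if
every vertex of one is adjacent to every vertex of the other (so they are
disjoint). A \emph{linear forest} is a disjoint union of paths, possibly
of length zero. Let $P_r(n)$ be the graph obtained from $T_r(n)$ by
adding a spanning path inside each part. For $n\geq r$ it has
$t_r(n)+n-r$ edges.

The first homology of a \v{C}ech complex is carried by a graph of the
following kind.

\begin{defn}\label{def:tunnel}
A \emph{tunnel graph} in $\R^d$ is a graph whose vertex set is a finite
subset of $\R^d$ and which has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every edge has length at most $2$.
\item\label{T2} If $xy$ is an edge and $z$ is any other vertex, then
$\ip{x-z}{y-z}>0$.
\item\label{T3} If $x,x'$ are distinct neighbors of $y$ and
$|x-x'|\leq\max\{|x-y|,|x'-y|\}$, then $|x-y|^2+|x-x'|^2>4$.
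\end{enumerate}
\end{defn}

Condition~\ref{T2} says that all edges belong to the Gabriel
graph~\cite{GS} of the vertex set. Every subgraph of a tunnel graph is a
tunnel graph. The upper bounds in Theorem~\ref{thm:main} will be deduced
from the next statement.

\begin{thm}[Main theorem, graph formulation]\label{thm:graph}
There are constants $n_0$ and $C$, depending only on $d$, such that every
tunnel graph $G$ in $\R^d$ with $n\geq n_0$ vertices satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If $d=2r-1$ then $e(G)\leq t_r(n)+n-r$, with equality only if $G$
is isomorphic to $P_r(n)$.
\item If $d=2r$ then $e(G)\leq t_r(n)+Cn$.
\end{enumerate}
\end{thm}

\subsection{Properties of \v{C}ech complexes}

We need two facts about \v{C}ech complexes. The first one relates them to
tunnel graphs by the standard device of discarding the longest edge of
every triangle.

\begin{lem}\label{lem:reduction}
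For every $n$-point set $X\subset\R^d$ there is an $n$-vertex tunnel graph
$G$ in $\R^d$ with $\beta_1(X)\leq e(G)-n+1$.
\end{lem}

\begin{proof}
We may assume that $\Cech(X)$ is connected. Otherwise translate the
vertex set of one component towards some other point of $X$, until its
distance from the rest of $X$ first equals $2$. Every new face contains a
moved point $x$ and an unmoved point $y$ with $|x-y|=2$. A third vertex
of this face would lie in the ball with diameter $xy$, hence at distance
less than $2$ from both $x$ and $y$, which is impossible. So all new
faces are edges, $\beta_1$ does not decrease, and the number of
components drops.

Next, shrink $X$ slightly, so that the smallest enclosing ball has radius
less than $1$ for each face and still greater than $1$ for each non-face.
A small perturbation now makes all distances in $X$ distinct without
changing $\Cech(X)$.

Let $G$ consist of those edges of $\Cech(X)$ which are not the longest
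edge of any $2$-face. By induction on length, every edge of $\Cech(X)$ is
congruent modulo boundaries to a linear combination of edges of $G$. The
space of $1$-chains modulo boundaries has dimension $\beta_1(X)+n-1$, so
$\beta_1(X)+n-1\leq e(G)$.

Property~\ref{T1} is clear. If~\ref{T2} failed then $z$ would lie in the
ball with diameter $xy$, and $xyz$ would be a $2$-face with longest edge
$xy$. Finally let $x,x',y$ be as in~\ref{T3}. The longest side of this
triangle is an edge of $G$, so the triangle is not a face. Its angles at
$x$ and $x'$ are acute by~\ref{T2}, and the angle at $y$ is not the
largest one. The triangle is therefore acute, the radius of its smallest
enclosing ball is its circumradius $R$, and $R>1$. The angles $\varphi$
at $x'$ and $\psi$ at $y$ are acute and $\varphi+\psi>\pi/2$, so the law
of sines gives
\[
|x-y|^2+|x-x'|^2=4R^2(\sin^2\varphi+\sin^2\psi)>4.\qedhere
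\]
\end{proof}

The second fact provides the lower bounds. For $s=r$ it is a version of
the construction from~\cite{EP}, in which short arcs are placed at the
vertices of a regular simplex. We give the proof because we need classes
of unequal sizes.

\begin{lem}\label{lem:construction}
Let $s=r$ if $d$ is odd and $s=r+1$ if $d$ is even. Let $n_1,\dots,n_s$
be positive integers, with $n_{r+1}=1$ if $d$ is even. Then there is a set
$X\subset\R^d$ of $n_1+\dots+n_s$ points with
$\beta_1(X)=\sum_{i<j}n_in_j-s+1$.
\end{lem}

\begin{proof}
Write $\R^d=\R^{s-1}\oplus\R^r$. Let $p_1,\dots,p_s\in\R^{s-1}$ be the
vertices of a regular simplex with edge length $2$, and let
$e_1,\dots,e_r$ be an orthonormal basis of $\R^r$; put $e_{r+1}=0$.
Let $c_i\in\R^{s-1}$ be the vector with $\ip{p_j-p_i}{c_i}=\frac12$ for
all $j\neq i$. For a small $\delta>0$ the $i$-th class consists of the points
\[
x_i(\alpha)=p_i+\alpha e_i+\alpha^2c_i,\qquad
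\alpha\in\{0,\delta,\dots,(n_i-1)\delta\}.
\]
For $i\neq j$ we have, as $\delta\to0$,
\[
|x_i(\alpha)-x_j(\alpha')|^2
=|p_i-p_j+\alpha^2c_i-\alpha'^2c_j|^2+\alpha^2+\alpha'^2=4+O(\delta^4).
\]
Let $\rho=1+\delta^3$. For small $\delta$ each class, and each pair of
points, fits into a ball of radius $\rho$.

If $z_1,z_2,z_3$ lie in a ball of radius $\rho$, then for each
probability vector $\lambda$ the variance
$\sum_{i<j}\lambda_i\lambda_j|z_i-z_j|^2$ is at most
$\rho^2=1+O(\delta^3)$. For two points of one class and one point of
another, the weights $(\frac14,\frac14,\frac12)$ give variance at least
$1+\delta^2/16-O(\delta^4)$. For points of three different classes,
equal weights give $\frac43+O(\delta^4)$. So no such triple fits into a
ball of radius $\rho$.

After scaling by $1/\rho$ the \v{C}ech complex thus consists of $s$
disjoint simplices and all the edges between them. Contracting each
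simplex to a point gives a homotopy equivalent connected multigraph with
$s$ vertices and $\sum_{i<j}n_in_j$ edges.
\end{proof}

\subsection{Extremal graph theory}

We will use the elementary relations
\begin{equation}\label{eq:turan}
t_r(n)\leq\left(1-\tfrac1r\right)\tfrac{n^2}2,\qquad
t_r(n)-t_r(n-1)=n-\left\lceil\tfrac nr\right\rceil .
\end{equation}
Let $K_{r+1}(a)$ be the complete $(r+1)$-partite graph with $a$ vertices
in each part. Apart from Ramsey's theorem, the only external result we
need is the following case of the stability theorem of Erd\H{o}s and
Simonovits~\cite{ErdStab,Sim}.

\begin{thm}\label{thm:stability}
For all $r\geq2$, $a\geq1$ and $\eta>0$ there is $n_1$ with the following
property. If a graph with $n\geq n_1$ vertices and at least $t_r(n)$ edges
has no subgraph $K_{r+1}(a)$, then it can be made $r$-partite by deleting
at most $\eta n^2$ edges.
\end{thm}

\subsection{Outline of the proof of Theorem~\ref{thm:graph}}

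Consider $r-1$ large, pairwise completely joined sets in a tunnel graph.
By Ramsey's theorem each of them contains a tiny, almost collinear
subset, which we call a needle. The needles lie near the vertices of a
regular simplex, and they are almost orthogonal to the simplex and to
each other. This uses up $2r-3$ dimensions, and confines the common
neighbors of the needles to the vicinity of a circle if $d$ is odd, or of
a $2$-sphere if $d$ is even. The approximation is accurate for the
directions of all chords, however short. A second-order computation then
shows that only one half of the circle can be occupied.

It follows that the common neighbors induce a linear forest if $d$ is
odd, and a graph with linearly many edges if $d$ is even. In particular
Theorem~\ref{thm:stability} applies, so a tunnel graph with many edges is
almost $r$-partite. Applying the local statement once more, we control
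the edges inside the parts.

\subsection{Organisation of the paper}

Section~\ref{sec:analysis} contains the geometric analysis and treats
tunnel graphs of large minimum degree. Theorems~\ref{thm:graph}
and~\ref{thm:main} are derived in Section~\ref{sec:proof}.
Section~\ref{sec:conj} lists the questions that remain open.

\section{Analysis of dense tunnel graphs}\label{sec:analysis}

In this section $G$ is a tunnel graph in $\R^d$. The constants implicit
in $O(\cdot)$ depend only on $d$, and $\epsilon>0$ is a number which is
sufficiently small in terms of $d$ and these constants.

We begin with two consequences of Definition~\ref{def:tunnel}. If $y$ is
adjacent to distinct vertices $p$ and $q$, then~\ref{T2}, applied to both
edges, gives
\begin{equation}\label{eq:slab}
0<\ip{y-p}{q-p}<|q-p|^2 .
\end{equation}
Call an edge \emph{short} if its length is at most $1$. If $yx$ and $yx'$
are distinct short edges, then by~\ref{T3} the segment $xx'$ is longer
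than both of them, so the angle at $y$ exceeds $\pi/3$. By comparing
volumes, there are at most $3^d$ unit vectors with pairwise distances
greater than $1$. Hence
\begin{equation}\label{eq:short}
\text{every vertex lies in at most $3^d$ short edges.}
\end{equation}

\begin{defn}\label{def:needle}
A \emph{needle} is a set $B$ of at least $\epsilon^{-3}$ vertices, of
diameter at most $\epsilon$, such that the directions of any two lines
spanned by points of $B$ make an angle of at most $\epsilon$. In each
needle we fix a closest pair of points $b,b'$. We call $b$ the
\emph{base}, $\ell=|b'-b|$ the \emph{gap}, and $w=(b'-b)/\ell$ the
\emph{axis} of $B$. The \emph{tip} $b^*$ is a point of $B$ farthest from $b$.
\end{defn}

The projections of any two points of a needle to its axis differ by at
least $\ell\cos\epsilon$. Consequently
\begin{equation}\label{eq:tip}
|b^*-b|\geq\tfrac12(|B|-1)\,\ell\cos\epsilon\geq\ell/\epsilon^2 .
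\end{equation}

\begin{lem}\label{lem:needle}
Let $B$ be a needle with base $b$, gap $\ell$ and axis $w$. If a vertex
$y$ is adjacent to all of $B$, then
\begin{enumerate}[label=(\alph*)]
\item $4-\ell^2<|y-b|^2\leq4$,
\item $0<\ip{y-b}{w}<\ell$.
\end{enumerate}
If $y'\neq y$ is another such vertex and $u=(y-y')/|y-y'|$, then
\begin{enumerate}[label=(\alph*),start=3]
\item $|\ip uw|\leq2\epsilon$,
\item $|\ip{u}{\frac12(y+y')-b}|\leq\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|B|>3^d$, by~\eqref{eq:short} some point of $B$ is at distance
more than $1$ from $y$. Thus $|y-b|>1-\epsilon\geq\ell$, and (a) follows
from~\ref{T1} and from~\ref{T3} with $x=b$, $x'=b'$. Part (b) is a special
case of~\eqref{eq:slab}.

Let $p,q\in B$ be distinct. Subtracting the inequalities~\eqref{eq:slab}
for $y$ and $y'$, and then doing the same with the roles of the two pairs
exchanged, we get
\[
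|\ip{y-y'}{q-p}|<\min\{|q-p|^2,|y-y'|^2\}.
\]
If $|y-y'|\geq\ell/\epsilon$, the choice $(p,q)=(b,b')$ gives
$|\ip uw|\leq\epsilon$. Otherwise $|y-y'|<\epsilon|b^*-b|$
by~\eqref{eq:tip}, and the choice $(p,q)=(b,b^*)$ gives
$|\ip u{w^*}|\leq\epsilon$ for $w^*=(b^*-b)/|b^*-b|$. As $w^*$ is within
distance $\epsilon$ of $w$ or $-w$, this proves (c).

For (d) consider the number
\[
2\ip{y-y'}{\tfrac12(y+y')-b}=|y-b|^2-|y'-b|^2 .
\]
Its absolute value is less than $\ell^2$ by (a). It is also less than
$|y-y'|^2$, by~\eqref{eq:slab} for the neighbors $y,y'$ of $b$. So it is
less than $\ell|y-y'|\leq\epsilon|y-y'|$.
\end{proof}

The next lemma locates the common neighbors of $r-1$ needles. Its last
part is the reason why the extremal graph is built from paths rather
than cycles.

\begin{lem}\label{lem:sphere}
Let $s=r-1$ and $h=\sqrt{2+2/s}$. Let $B_1,\dots,B_s$ be pairwise
completely joined needles, and let $Y$ be the set of vertices adjacent to
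all their points. Place the origin at the centroid of the bases. Then
there is a linear subspace $E$ of dimension $d-2s+1$, with orthogonal
projection $\pi\colon\R^d\to E$, such that
\begin{enumerate}[label=(\alph*)]
\item $|y|=h+O(\epsilon)$ and $|y-\pi y|=O(\epsilon)$ for all $y\in Y$,
\item $|u-\pi u|=O(\epsilon)$ and $\ip u{y+y'}=O(\epsilon)$ whenever
$y,y'\in Y$ are distinct and $u=(y-y')/|y-y'|$,
\item there is a vector $k$ such that $\ip{\pi y}{\pi k}>0$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_j$ have base $b_j$, gap $\ell_j$ and axis $w_j$, and number the
needles so that $\ell_1$ is the largest gap. Put
$Y^+=Y\cup\{b_1,\dots,b_s\}$. By Lemma~\ref{lem:needle}(b) we have
$0\leq\ip{x-b_j}{w_j}<\ell_j$ for all $x\in Y^+$, and so
\begin{equation}\label{eq:axes}
|\ip{x-x'}{w_j}|<\ell_1\leq\epsilon
\qquad\text{for all $x,x'\in Y^+$ and all $j$.}
\end{equation}
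For $i\neq j$, Lemma~\ref{lem:needle}(a) gives $|b_i-b_j|^2=4+O(\epsilon)$.
Lemma~\ref{lem:needle}(c), applied to the needle $B_j$ and the closest
pair of $B_i$, gives $\ip{w_i}{w_j}=O(\epsilon)$. Hence the Gram matrix
of the $2s-1$ vectors
\begin{equation}\label{eq:basis}
b_2-b_1,\ \dots,\ b_s-b_1,\ w_1,\ \dots,\ w_s
\end{equation}
is within $O(\epsilon)$ of the fixed positive definite matrix
$(2I+2J)\oplus I$, where $J$ is the all-ones matrix. These vectors are
therefore independent, and we let $E$ be the orthogonal complement of
their span. It also follows that for every $z\in\R^d$,
\begin{equation}\label{eq:proj}
|z-\pi z|=O\bigl(\max\nolimits_v|\ip zv|\bigr),
\quad\text{where $v$ runs over the vectors~\eqref{eq:basis}.}
\end{equation}

Since $\sum_jb_j=0$, every point $x$ satisfies
\[
|x|^2=\frac1s\sum_j|x-b_j|^2-\frac1{s^2}\sum_{i<j}|b_i-b_j|^2 .
\]
By Lemma~\ref{lem:needle}(a) this yields $|y|^2=h^2+O(\epsilon)$ for
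$y\in Y$, and $|b_j|^2=2-2/s+O(\epsilon)$ for all $j$. Thus
\[
2\ip y{b_j-b_1}=|y-b_1|^2-|y-b_j|^2+|b_j|^2-|b_1|^2=O(\epsilon).
\]
Moreover $\ip y{w_j}=O(\epsilon)$ by~\eqref{eq:axes}, because $y$ is the
average of the vectors $y-b_i$. Now~\eqref{eq:proj} gives (a).

By Lemma~\ref{lem:needle}(c,d) we have $\ip u{w_j}=O(\epsilon)$ and
$\ip u{\frac12(y+y')-b_j}=O(\epsilon)$ for all $j$. Averaging the latter
relations gives $\ip u{y+y'}=O(\epsilon)$, and subtracting them gives
$\ip u{b_j-b_1}=O(\epsilon)$. Together with~\eqref{eq:proj} this proves (b).

To prove (c), let $b_1^*$ be the tip of $B_1$, and put $v=b_1^*-b_1$ and
$L=|v|$. By~\eqref{eq:tip} we have $\ell_1/L\leq\epsilon^2$. For every
point $x$,
\[
2\ip{x-b_1}v=L^2+|x-b_1|^2-|x-b_1^*|^2 .
\]
If $x\in Y^+\setminus\{b_1\}$ then $4-\ell_1^2<|x-b_1|^2\leq4$ and
$|x-b_1^*|^2\leq4$. If $x=b_j$ with $j\geq2$, then
Lemma~\ref{lem:needle}(a) for the needle $B_j$ gives in addition
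$|b_j-b_1^*|^2>4-\ell_j^2\geq4-\ell_1^2$. So for $y\in Y$ and $j\geq2$,
\[
2\ip{y-b_1}v\geq L^2-\ell_1^2,\qquad
\bigl|2\ip{b_j-b_1}v-L^2\bigr|\leq\ell_1^2 .
\]
Write $v=v'+\sum_j\tau_jw_j$ with $v'$ orthogonal to all the axes. The axes
are almost orthonormal, so $\tau_j=O(L)$. By~\eqref{eq:axes} we get
$\ip{x-b_1}{v-v'}=O(L\ell_1)$ for all $x\in Y^+$. Therefore the vector
$k=2v'/L^2$ is orthogonal to all the axes and satisfies
\begin{equation}\label{eq:k}
\ip{y-b_1}k\geq1-O(\epsilon)\quad(y\in Y),\qquad
\ip{b_j-b_1}k=1+O(\epsilon)\quad(j\geq2).
\end{equation}
As $b_1=-\frac1s\sum_{j\geq2}(b_j-b_1)$, we obtain
\[
\ip yk\geq1-\frac{s-1}s-O(\epsilon)=\frac1s-O(\epsilon).
\]
Finally $|k-\pi k|=O(1)$ by~\eqref{eq:proj} and~\eqref{eq:k}, so (a) gives
\[
\ip{\pi y}{\pi k}=\ip yk-\ip{y-\pi y}{k-\pi k}\geq\frac1s-O(\epsilon)>0.
\qedhere
\]
\end{proof}

We now translate this into a statement about subgraphs. It plays the role
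that the van Kampen--Flores theorem plays in~\cite{AH}.

\begin{lem}\label{lem:local}
There are constants $a\geq3$ and $C_0\geq1$, depending only on $d$, with
the following property. Let $W_1,\dots,W_{r-1}$ be pairwise completely
joined sets of $a$ vertices each, and let $Z$ be a set completely joined
to all of them.
\begin{enumerate}[label=(\roman*)]
\item If $d$ is odd then $G[Z]$ is a linear forest.
\item If $d$ is even then $e(G[Z])\leq C_0|Z|$.
\end{enumerate}
Moreover, $G$ has no subgraph $K_{r+1}(a)$.
\end{lem}

\begin{proof}
We may assume that $Z\neq\emptyset$, so each $W_j$ lies in a ball of
radius $2$. Partition this ball into finitely many sets of diameter at
most $\epsilon$. Partition the space of lines through the origin into
finitely many sets of angular diameter at most $\epsilon$, and color each
pair of points by the set containing its direction. By the pigeonhole
principle and Ramsey's theorem, if $a$ is large then each $W_j$ contains
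a needle. We apply Lemma~\ref{lem:sphere} to these needles and keep its
notation. Note that $Z\subseteq Y$ and $\sqrt2<h\leq2$.

(i) Here $\dim E=2$. For $y\in Z$ put $\lambda_y=h/|\pi y|$ and
$\bar y=\lambda_y\pi y$. By Lemma~\ref{lem:sphere}(a,b) we have
$|\pi y|=h+O(\epsilon)$ and
\[
|\pi y|^2-|\pi y'|^2=|y-y'|\,\ip{\pi u}{y+y'}=O(\epsilon)|y-y'| .
\]
Hence $\lambda_y=1+O(\epsilon)$ and
$\lambda_y-\lambda_{y'}=O(\epsilon)|y-y'|$. From the identity
$\bar y-\bar y'=\lambda_y\pi(y-y')+(\lambda_y-\lambda_{y'})\pi y'$ and
Lemma~\ref{lem:sphere}(b) we conclude that
\[
|(\bar y-\bar y')-(y-y')|=O(\epsilon)|y-y'| .
\]
So the map $y\mapsto\bar y$ is injective, and it changes the angle
determined by any three points of $Z$ by $O(\epsilon)$.

By Lemma~\ref{lem:sphere}(c) the points $\bar y$ lie on an open semicircle
of radius $h$, which orders $Z$ linearly. Suppose that $yy'$ is an edge
of $G[Z]$ and that some $z\in Z$ lies between $y$ and $y'$ in this order.
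The inscribed angle $\bar y\bar z\bar y'$ is obtuse, and its sine is
\[
\frac{|\bar y-\bar y'|}{2h}\leq\frac{2+O(\epsilon)}{2\sqrt2}<\frac{\sqrt3}2 .
\]
It thus exceeds $120^\circ$, and so the angle $yzy'$ is obtuse,
contrary to~\ref{T2}. Hence only consecutive vertices of $Z$ can be adjacent.

(ii) Here $\dim E=3$. The set $Z$ lies in a ball of radius $2$, so it
splits into at most $N$ cells of diameter at most $\epsilon$, where $N$
depends only on $d$ and $\epsilon$.

\begin{claim*}
If two cells $P,Q$ are joined by an edge which is not short, then there
are at most $2|P|+|Q|$ edges between them.
\end{claim*}

\begin{proof}
Let $y_0x_0$ be such an edge, with $y_0\in P$ and $x_0\in Q$. The vectors
$\pi y_0$ and $\pi x_0$ have length $h+O(\epsilon)$, and their distance is
between $1-O(\epsilon)$ and $2+O(\epsilon)$. So they make an angle between
$20^\circ$ and $100^\circ$. Let $g\in E$ be a unit vector orthogonal to both.

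Suppose that distinct $x,x'\in Q$ have a common neighbor $y\in P$, and let
$u=(x-x')/|x-x'|$. By Lemma~\ref{lem:sphere}(b) we have
$|u-\pi u|=O(\epsilon)$ and $\ip u{x_0}=O(\epsilon)$. By~\eqref{eq:slab}
we have $|\ip u{y-x}|\leq\epsilon$, so also $\ip u{y_0}=O(\epsilon)$.
Therefore $u$ is within $O(\epsilon)$ of $g$ or $-g$. By symmetry the same
holds for two points of $P$ with a common neighbor in $Q$.

For each $y\in P$ which has neighbors in $Q$, mark the edges to those
neighbors $x\in Q$ for which $\ip xg$ is smallest and largest. At most
$2|P|$ edges are marked. Let $yx$ be an unmarked edge with $y\in P$ and
$x\in Q$, and let $y'\in P$ be another neighbor of $x$. We will show that
$|x-y|<|x-y'|$. This implies that each $x\in Q$ lies in at most one
unmarked edge between $P$ and $Q$, and proves the claim.

Put $p=y'-y$. As $yx$ is unmarked, $y$ has a neighbor $x'\in Q$ such that
$q=x'-x$ makes an angle $\psi=O(\epsilon)$ with $p$. We apply~\ref{T2}
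to the edge $yx'$ and the vertex $x$, to the edge $y'x$ and the vertex $x'$,
and to the edge $yx'$ and the vertex $y'$. This gives, respectively,
\[
\ip{y-x}q>0,\qquad\ip{y'-x}q<|q|^2,\qquad\ip p{x-y}<|p|^2-\ip pq .
\]
The first two inequalities yield $\ip pq<|q|^2$, that is,
$|q|>|p|\cos\psi$. Hence $\ip pq>|p|^2\cos^2\psi\geq\frac12|p|^2$. The
third inequality now shows that
\[
|x-y'|^2-|x-y|^2=|p|^2-2\ip p{x-y}>0.\qedhere
\]
\end{proof}

By the claim and~\eqref{eq:short} we have $e(G[Z])\leq(3N+3^d)|Z|$, which
proves (ii).

Statements (i) and (ii) remain true if $a$ is increased, so we may take
$a>2C_0$. In a copy of $K_{r+1}(a)$ the union $Z$ of two parts would span
at least $a^2>C_0|Z|$ edges, contradicting (i) or (ii).
\end{proof}

The rest of the argument uses no geometry. We first deal with graphs of
large minimum degree.

\begin{lem}\label{lem:mindeg}
There are constants $m_0$ and $C_1$, depending only on $d$, such that the
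following holds if $G$ has $n\geq m_0$ vertices and minimum degree at
least $(1-\frac1r)n$.
\begin{enumerate}[label=(\roman*)]
\item If $d$ is odd then $e(G)\leq t_r(n)+n-r$, with equality only if $G$
is isomorphic to $P_r(n)$.
\item If $d$ is even then $e(G)\leq t_r(n)+C_1n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ and $C_0$ be given by Lemma~\ref{lem:local}, and set
$\gamma=\frac1{20r}$ and $\eta=\frac{\gamma^2}{2a^2}$. Take a partition
$V(G)=V_1\sqcup\dots\sqcup V_r$ which minimizes the number $\iota$ of
\emph{internal} edges, that is, edges inside the parts. Let $\mu$ be the
number of \emph{missing pairs}, that is, non-adjacent pairs of vertices
from different parts. We have $e(G)\geq(1-\frac1r)\frac{n^2}2\geq t_r(n)$.
For large $n$, Lemma~\ref{lem:local} and Theorem~\ref{thm:stability}
therefore give $\iota\leq\eta n^2$. Since
\[
e(G)=\iota-\mu+\sum_{i<j}|V_i||V_j|
=\iota-\mu+\Bigl(1-\frac1r\Bigr)\frac{n^2}2
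-\frac12\sum_i\Bigl(|V_i|-\frac nr\Bigr)^2,
\]
it follows that $\mu\leq\eta n^2$ and that
$|V_i|\geq\frac nr-\sqrt{2\eta}\,n\geq19\gamma n$ for all $i$. We also have
\begin{equation}\label{eq:count}
e(G)\leq t_r(n)+\iota-\mu .
\end{equation}

Call a vertex \emph{heavy} if it has at least $\gamma n$ neighbors in its
own part, and \emph{light} otherwise. Each vertex has at most
$\frac nr=20\gamma n$ non-neighbors, counting itself. So a light vertex
lies in at most $2\gamma n$ missing pairs. Further, for $i\neq j$ each
$v\in V_i$ has at least $18\gamma n$ neighbors in $V_i\cup V_j$. By the
minimality of $\iota$, at least half of them, and so at least $9\gamma n$,
are in $V_j$.

\begin{claim*}
Let $I\subseteq\{1,\dots,r\}$, and for $j\in I$ let $U_j\subseteq V_j$ have
size at least $\gamma n$. Independent, uniformly random $a$-element sets
$W_j\subseteq U_j$, $j\in I$, are pairwise completely joined with
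probability at least $\frac12$.
\end{claim*}

\begin{proof}
The expected number of missing pairs among the selected vertices is at
most $\mu\,(a/\gamma n)^2\leq\frac12$.
\end{proof}

(i) Suppose that some vertex $v$ is heavy. It has at least $\gamma n$
neighbors in every part, so by the claim its neighborhood contains pairwise
completely joined $a$-sets $W_1,\dots,W_r$. The set $Z=W_r\cup\{v\}$ then
contradicts Lemma~\ref{lem:local}(i). Hence all vertices are light.

Next, suppose that a set $Z\subseteq V_i$ meets at most $8\gamma n$ missing
pairs. Then $Z$ has at least $11\gamma n$ common neighbors in each of the
other parts. By the claim and Lemma~\ref{lem:local}(i), $G[Z]$ is a linear
forest. This applies to all $4$-element subsets of $V_i$, so $G[V_i]$ has
maximum degree at most $2$. In particular $\iota\leq n$.

If some $G[V_i]$ contains a cycle, then by the last paragraph
$\mu>8\gamma n$, and~\eqref{eq:count} gives $e(G)<t_r(n)+n-r$ for large $n$.
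Otherwise every $G[V_i]$ is a linear forest, so $\iota\leq n-r$ and
$e(G)\leq t_r(n)+n-r$. Equality requires that $\mu=0$, that the parts differ
in size by at most one, and that each $G[V_i]$ is a path. Then $G$ is
isomorphic to $P_r(n)$.

(ii) Fix $i$ and choose independent, uniformly random $a$-sets
$W_j\subseteq V_j$ for all $j\neq i$. If they are pairwise completely
joined, let $Z$ be the set of their common neighbors in $V_i$. Otherwise
let $Z=\emptyset$. By Lemma~\ref{lem:local}(ii) we always have
$e(G[Z])\leq C_0|V_i|$.

Consider an edge of $G[V_i]$ with a light endpoint. For $j\neq i$ the set
$U_j$ of common neighbors of its two endpoints in $V_j$ has size at least
$7\gamma n$. For large $n$, the probability that $W_j\subseteq U_j$ for all
$j\neq i$ is at least $\gamma^{ar}$. Conditioning on this event and using
the claim, we see that the edge lies in $G[Z]$ with probability at least
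$\frac12\gamma^{ar}$. Taking expectations and summing over $i$, we find that
at most $2\gamma^{-ar}C_0n$ internal edges have a light endpoint.

There are at most $2\iota/(\gamma n)\leq\frac12\gamma n$ heavy vertices.
So at least half of the internal edges at any heavy vertex lead to light
vertices, and consequently at least half of all internal edges have a light
endpoint. Thus $\iota\leq4\gamma^{-ar}C_0n$, and~\eqref{eq:count} finishes
the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first prove Theorem~\ref{thm:graph}. Let $m_0$ and $C_1$ be given by
Lemma~\ref{lem:mindeg}, and put $n_0=m_0^2+r$ and $C=C_1+1$. Let $G$ be a
tunnel graph with $n\geq n_0$ vertices. Define the \emph{surplus} of a graph
$H$ with $m$ vertices as $\sigma(H)=e(H)-t_r(m)$. Both assertions of the
theorem hold if $\sigma(G)<n-r$, so assume that $\sigma(G)\geq n-r$.

Starting from $G$, as long as the current graph has $m$ vertices and
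contains a vertex of degree less than $(1-\frac1r)m$, delete such a vertex.
Its degree is at most $m-\lceil\frac mr\rceil$, so by~\eqref{eq:turan} the
surplus does not decrease. Throughout the process we thus have
$\binom m2\geq n-r\geq m_0^2$, and hence $m\geq m_0$. We end with a tunnel
graph $H$, on $m$ vertices say, to which Lemma~\ref{lem:mindeg} applies.

If $d$ is even then $\sigma(G)\leq\sigma(H)\leq C_1m\leq Cn$. If $d$ is
odd then
\[
n-r\leq\sigma(G)\leq\sigma(H)\leq m-r .
\]
So $m=n$, no vertex was deleted, and $G=H$ attains equality in
Lemma~\ref{lem:mindeg}(i). Hence $G$ is isomorphic to $P_r(n)$. This proves
Theorem~\ref{thm:graph}.

The upper bounds of Theorem~\ref{thm:main} follow from
Theorem~\ref{thm:graph} and Lemma~\ref{lem:reduction}. For the lower bounds
we use Lemma~\ref{lem:construction}. If $d$ is odd, we let $n_1,\dots,n_r$
be the sizes of the parts of $T_r(n)$ and get $\beta_1(X)=t_r(n)-r+1$. If
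$d$ is even, we take the sizes of the parts of $T_r(n-1)$ together with
$n_{r+1}=1$. By~\eqref{eq:turan} we then get
\[
\beta_1(X)=t_r(n-1)+(n-1)-r=t_r(n)+\left\lceil\tfrac nr\right\rceil-r-1 .
\]
This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:main} follows because
$t_2(n)=\lfloor n^2/4\rfloor$ and $t_r(n)/\binom n2\to1-\frac1r$.\qed

\section{Conjectures}\label{sec:conj}

Our threshold $n_0$ depends on a multicolor Ramsey number, and we have not
tried to optimize it. For $r\leq n\leq2r$ the number $t_r(n)-r+1$ equals the
trivial upper bound $\binom{n-1}2$, so by Lemma~\ref{lem:construction} the
formula for $M_{2r-1}(n)$ is correct in this range too. This suggests that
no threshold is needed.

\begin{conjecture}
For all $n\geq r\geq2$ we have $M_{2r-1}(n)=t_r(n)-r+1$.
\end{conjecture}

In even dimensions the common neighbors of $r-1$ needles lie near a
$2$-sphere, and they can form tunnels among themselves. The single extra
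point in Lemma~\ref{lem:construction} is the simplest way to exploit this,
and it need not be the best one.

\begin{problem}
Does $(M_{2r}(n)-t_r(n))/n$ converge as $n\to\infty$, and to what limit?
\end{problem}

Finally, the leading coefficient remains unknown for higher Betti numbers.
The first open case is that of the voids enclosed by congruent balls in
$\R^3$. By~\cite{EP} their maximum number lies between $(\frac14-o(1))n^2$
and the bound $\frac12n^2$ given by the upper bound theorem for polytopes.
Our argument does not apply to voids, as we have no analogue of
Lemma~\ref{lem:reduction} for them.

\begin{problem}
Determine the maximum of $\beta_2(X)$ over $n$-point sets $X\subset\R^3$
up to an error of $o(n^2)$.
\end{problem}

\end{document}
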